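\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\ee}{{\rm e}}
\newcommand{\cB}{{\cal B}}

\begin{document}

\title{Global attraction of the splay state up to the onset of partial synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exact mean-field equations of identical rotators coupled by excitatory $\alpha$-pulses, for initial conditions arbitrarily far from equilibrium. An entropy balance is derived for a general discontinuous force field and then applied to leaky integrate-and-fire (LIF) neurons. For any decreasing force field and any coupling $0<g<1$, we prove that slow enough pulses drive every distribution of finite entropy to the splay state. For weakly coupled LIF neurons the result is sharp: the splay state is globally attracting if and only if the pulse rate $\alpha$ does not exceed its Hopf value $\alpha_c$. Just above $\alpha_c$, generic solutions keep oscillating, and the mean square amplitude of the field is $O(\alpha-\alpha_c)$ for every such distribution. Finally, we show that in the small-leak equations of Mohanty and Politi the bifurcation is subcritical for $g>4/5$.
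\end{abstract}
\maketitle

\section{Introduction}

Identical oscillators driven by a common field offer one of the simplest settings in which to ask how a collective rhythm is born. If they interact through excitatory pulses of finite width, two regimes compete. In the splay state the phases are evenly spread and the field is constant. In partial synchronization (pS), found by van Vreeswijk in leaky integrate-and-fire (LIF) neurons \cite{V96}, the field oscillates but the single units are not locked to it. Mohanty and Politi \cite{MP} derived delayed equations that describe both regimes exactly in the thermodynamic limit. They reported convergence to the splay state for wide pulses and a Hopf bifurcation for narrower ones, and they asked under which general conditions pS sets in.

The available theory of this transition is essentially local. The eigenvalue equation and the weak-coupling threshold are due to Abbott and van Vreeswijk \cite{AV93}, and the spectrum has since been analysed for general force fields and finite networks \cite{CPT09,OPT12,OTP14}. Politi and Rosenblum \cite{PR15} obtained the emerging branch from a truncated Fourier expansion of an averaged model, and the attractors of up to four neurons are classified in \cite{CEM17}. A recent transport approximation covers slow pulses and weak coupling, but not the long-time evolution \cite{NC26}. Global convergence theorems are known for $\delta$-pulses with a monotone response \cite{MS13,CDRZ24}, where there is no Hopf bifurcation, and for weakly coupled noisy neurons \cite{CTV20,DG17}, where the noise provides a spectral gap. With $\alpha$-pulses and no noise, the eigenvalues accumulate on the imaginary axis \cite{OTP14}, so that even local nonlinear stability does not follow from standard arguments.

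Here we show that, at weak coupling, the linear threshold is also the global one. Up to and including the Hopf point, every distribution of finite entropy converges to the splay state, so that neither pS nor any other collective motion can coexist with it. Beyond that point, generic solutions do not converge. We also prove global convergence at any coupling when the pulses are slow. We are not aware of earlier results of either kind for these equations.

The method is to average the logarithm of the delayed equation over the population. This gives a balance law for the entropy, in which the finite-time Lyapunov exponent never has to be computed; that computation was the obstacle to treating general force fields in \cite{MP}. Entropy has been used as a monotone functional for the Kuramoto model \cite{BCM15}. In our case it is not monotone, and we compensate for this with frequency-dependent multipliers, an idea borrowed from absolute stability theory \cite{MR97}.

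\section{Entropy balance for identical rotators}

Each rotator obeys $\dot\phi=F(\phi)+gE$. On reaching $\phi=1$ it is reset to $0$ and emits the pulse $p(t)=\alpha^2t\ee^{-\alpha t}$, $t>0$. We assume throughout that $F$ is smooth and positive on $[0,1]$, that $F(0)>F(1)$, and that $0<g<1$. In the thermodynamic limit the probability density $\rho$ satisfies
\begin{equation}
\partial_t\rho+\partial_\phi[(F+gE)\rho]=0,\qquad \ddot E+2\alpha\dot E+\alpha^2E=\alpha^2\Pi ,
\label{model}
\end{equation}
where $\Pi$ is the flux that leaves at $\phi=1$ and re-enters at $\phi=0$. Integration along the trajectories gives the delayed equations of \cite{MP},
\begin{equation}
\Pi(t)=\Pi(t-T)\,\frac{F(1)+gE(t)}{F(0)+gE(t-T)}\,\ee^{-\Lambda T},\qquad \int_{t-T}^t\Pi\,dt'=1 ,
\label{delay}
\end{equation}
where $T$ is the last interspike interval and $\Lambda$ is the finite-time Lyapunov exponent.

We take $E\ge0$ and $\dot E+\alpha E\ge0$ initially, so that $E$ stays non-negative. Apart from a decaying transient, $E$ is the population average of $\sum_jp(t-t_j)$, where the $t_j$ are the spike times. Both $p$ and the dependence of $t_j$ on $E$ are Lipschitz. Picard iteration and Gronwall's lemma therefore give existence, uniqueness and continuous dependence on the initial data.

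Solutions are global and bounded. Indeed, convolve the identity $\frac{d}{dt}\int\phi\rho=\int F\rho+gE-\Pi$ with $p$. Since $\int p=1$ and $\int|p'|\le\alpha$, we get $E\le g\,p*E+\max F+\alpha+o(1)$, whence
\begin{equation}
\limsup_{t\to\infty}E\le\frac{\max F+\alpha}{1-g}.
\label{apriori}
\end{equation}
This bounds the number of spikes per unit time, and hence also $\dot E=p'*\Pi+o(1)$.

In a constant field the firing rate is $f(E)=[\int_0^1d\phi/(F+gE)]^{-1}$. This function is increasing and concave, with $0<f(0)\le f(E)\le\max F+gE$. It therefore has a unique fixed point $\nu$, which defines the splay state, and
\begin{equation}
|f(E)-\nu|\le\kappa|E-\nu|,\qquad \kappa=1-f(0)/\nu<1 .
\label{contr}
\end{equation}
We call the splay state \emph{globally attracting} if, whenever $\int\rho\ln\rho<\infty$ initially, $E\to\nu$ and the cumulative distribution of $\phi$ converges uniformly to that of the splay state. Some restriction on $\rho$ is necessary, because exact clusters never split.

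Following \cite{AV93}, we measure time in units of $1/\nu$ and $\Pi$ in units of $\nu$, and we set
\[
u=\frac E\nu-1,\qquad \beta=\frac\alpha\nu,\qquad \Gamma=\frac{\nu}{F+g\nu},\qquad \theta=\int_0^\phi\Gamma\,d\phi'\in[0,1].
\]
From now on $\Gamma$ is regarded as a function of $\theta$. The dynamics becomes
\begin{equation}
\dot\theta=1+gu\Gamma(\theta),\qquad Lu=\Pi-1,\qquad L=L(\partial_t),\quad L(\mu)=(1+\mu/\beta)^2 .
\end{equation}
Notice that $\Delta=\Gamma(1)-\Gamma(0)>0$ and $g\int_0^1\Gamma\,d\theta=f'(\nu)\le\kappa$. The eigenvalues of the splay state are the nonzero roots of \cite{AV93}
\begin{equation}
\chi(\mu)=(\ee^\mu-1)L(\mu)-g\mu\int_0^1\Gamma\ee^{\mu\theta}d\theta
=\ee^\mu[L(\mu)-g\Gamma(1)]-[L(\mu)-gB(\mu)],
\label{chi}
\end{equation}
where $B(\mu)=\Gamma(0)+\int_0^1\Gamma'\ee^{\mu\theta}d\theta$.

Let $r(\theta,t)$ be the density of the phases, and define
\[
R(\theta,t)=\int_0^\theta(r-1)\,d\theta',\qquad m[\psi]=\int_0^1(r-1)\psi\,d\theta=-\int_0^1R\,\partial_\theta\psi\,d\theta .
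\]
Let $\vartheta(t')$ be the trajectory that is at $\theta$ at time $t$, and let $s$ be its last reset time. Then $R+\theta=\int_s^t\Pi$ and $\theta=t-s+g\int_s^tu\Gamma(\vartheta)$, so that
\begin{equation}
R(\theta,t)=\int_s^t\Big[u+\frac2\beta\dot u-gu\Gamma(\vartheta)\Big]dt'+\frac{\dot u(t)-\dot u(s)}{\beta^2}.
\label{R}
\end{equation}
When $g|u|$ is small, $t-s\le2$ and $|\partial\theta/\partial s|$ is bounded.

A small field forces an almost uniform flux. Test $Lu=\Pi-1\ge-1$ against smooth upper and lower approximations of the indicator of $[t,t+l]$, with transition layers of width $\sqrt\eta$. This gives
\begin{equation}
\Big|\int_t^{t+l}(\Pi-1)\,dt'\Big|\le C_\beta(1+l)\sqrt\eta\qquad\mbox{if } |u|\le\eta\le1 \mbox{ on } [t-1,t+l+1].
\label{flux}
\end{equation}
Thus $u\to0$ implies $R\to0$ uniformly. As $\dot u$ is bounded, global attraction follows once we show that $u^2$ or $u^4$ is integrable in time.

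We now derive the two relations on which the convergence proofs rest. For every $C^1$ function $\Psi(\theta,t)$, the continuity equation gives
\begin{equation}
\frac{d}{dt}m[\Psi]=m[\Psi_t+\Psi_\theta]+gu\int_0^1r\Gamma\Psi_\theta\,d\theta-[\Psi(1,t)-\Psi(0,t)]\,Lu .
\label{test}
\end{equation}
Along a trajectory, $\ln r$ changes at the rate $-gu\Gamma'$. At each reset it jumps by
\[
\ell(u)=\ln\frac{1+gu\Gamma(1)}{1+gu\Gamma(0)}\equiv g\Delta u+g^2j(u),\qquad j(u)=-\tfrac12\Delta_2u^2+\tfrac g3\Delta_3u^3+O(u^4),
\]
where $\Delta_k=\Gamma(1)^k-\Gamma(0)^k$. These two statements are the logarithmic form of the first of Eqs.~(\ref{delay}). Averaging them over the population, we find that the relative entropy $H=\int r\ln r\ge0$ obeys
\begin{equation}
\dot H=(1+Lu)\,\ell(u)-g\Delta u-gu\,m[\Gamma'] .
\label{H}
\end{equation}
To eliminate the last term we apply Eq.~(\ref{test}) to
\[
\Psi(\theta,t)=\int_\theta^1\Gamma'(x)\,u(t+x-\theta)\,dx ,
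\]
which satisfies $\Psi_t+\Psi_\theta=-u\Gamma'$ and $\Psi(1,t)=0$. Integrating by parts in time, we obtain
\begin{align}
\frac{H(t)}g&=\int_0^t\Big\{[\Delta u-\Psi(0,t')]\,Lu-gu\int_0^1\Gamma\Psi_\theta\,d\theta-\frac g2\Delta_2u^2\Big\}dt'+gN+\cB ,\label{Hint}\\
N&=\int_0^t\Big\{j(u)+\frac12\Delta_2u^2+uj(u)-\frac{j'(u)\dot u^2}{\beta^2}-u\,m[\Gamma\Psi_\theta]\Big\}dt' .\nonumber
\end{align}
Here and below, $\cB$ denotes a quantity that stays bounded as $t\to\infty$; its bound may depend on the solution and on the parameters. By contrast, the constants $c,C>0$ and those implied by $O(\cdot)$ are uniform in the parameter range under study and independent of the solution.

We discard a transient, so that the asymptotic bounds on $u$ and $\dot u$ hold from $t=-4$ on. Inside convolutions, $u$ is smoothly set to zero at earlier times. We write $\|v\|^2=\int_0^t|v|^2dt'$. By $\hat u(\omega)$ we mean the unitary Fourier transform of $u$ times a smooth cutoff that is supported in $[0,t]$ and equals $1$ on $[1,t-1]$. After an integration by parts, all our quadratic expressions involve only the bounded signals $u,\dot u$ and rapidly decaying kernels. The cutoff therefore changes them only by $\cB$, and Plancherel's formula applies.

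For the input $u=\ee^{i\omega t}$ one has $\Psi(0,0)=G\equiv B(i\omega)-\Gamma(0)$ and, integrating by parts, $-\re\int\Gamma\Psi_\theta(\theta,0)\,d\theta=\Gamma(0)\re G+|G|^2/2$. The quadratic form in Eq.~(\ref{Hint}) thus has the symbol $q(i\omega)$, where
\begin{equation}
q(\mu)=\re\{\bar L\,[\Gamma(1)-B]\}+\frac g2\big[|B|^2-\Gamma(1)^2\big]=\frac{|L-gB|^2-|L-g\Gamma(1)|^2}{2g}.
\label{q}
\end{equation}
Since $H\ge0$, we arrive at the first relation,
\begin{equation}
\int q(i\omega)|\hat u|^2d\omega\ge-gN-\cB .
\label{one}
\end{equation}
Comparison of Eqs.~(\ref{chi}) and (\ref{q}) reveals that, at any root of $\chi$,
\begin{equation}
q(\mu)=\frac{\ee^{2\re\mu}-1}{2g}\,|L(\mu)-g\Gamma(1)|^2 .
\label{link}
\end{equation}
This is the reason why the method can reach the exact threshold.

For the second relation, let $K(\omega)=\overline{K(-\omega)}$ be smooth and compactly supported, and let $h=K(-i\partial_t)u$. We apply Eq.~(\ref{test}) to a primitive of $h$ evaluated at $t-\theta$. The corresponding $m$ is bounded, because $m$ annihilates constants. Hence
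\begin{equation}
\int\re(X\bar K)|\hat u|^2d\omega=gN_K+\cB,\qquad X(\omega)=\frac{\chi(i\omega)}{i\omega},\qquad N_K=\int_0^tu(t')\,m[\Gamma(\theta)h(t'-\theta)]\,dt' .
\label{two}
\end{equation}

\section{Slow pulses}

\noindent{\bf Theorem 1.} {\it Assume that $F'\le0$. For every $g_1<1$ there is $\alpha_0>0$ such that the splay state is globally attracting for all $0<g\le g_1$ and $0<\alpha\le\alpha_0$.}
\medskip

We first show, in the original variables, that the field eventually fluctuates very little. Let $\Theta=f(E)\int_0^\phi d\phi'/(F+gE)$, which increases along the trajectories at the rate $f(E)+O(\dot E)$. By Eq.~(\ref{apriori}), the averages $\xi_1=\int(\Theta-\frac12)\rho$ and $\xi_2=\int\Theta(\Theta-1)\rho/(2f(E))$ are bounded. They satisfy
\[
\Pi=f(E)-\dot\xi_1+O(\dot E),\qquad \xi_1=\dot\xi_2+O(\dot E).
\]
Let $x_0$ and $x_1$ be the upper limits of $|E-\nu|$ and $|\dot E|$. Convolve the first identity with $p$ and with $p'$, move the time derivative onto the kernel, and use the second identity in the term $p'*\xi_1$. Since $\int|p'|\le\alpha$ and the total variation of $p'$ is $O(\alpha^2)$, Eq.~(\ref{contr}) yields
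\[
x_0\le\kappa x_0+Cx_1+C\alpha^2,\qquad x_1\le C\alpha(x_0+x_1)+C\alpha^2 .
\]
For small $\alpha$, it follows that $|u|\le C\beta^2$ after a transient.

Next we control the low frequencies. For $|\omega|\le2$ and $\beta\le1$,
\[
|X|\ge(1+\omega^2/\beta^2)(1-\omega^2/24)-\kappa\ge c\,(1+\omega^2/\beta^2).
\]
Take $K=\zeta^2X$ in Eq.~(\ref{two}), where $0\le\zeta\le1$ is even, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. The left-hand side is then $I=\int\zeta^2|X|^2|\hat u|^2d\omega$. By Eq.~(\ref{R}),
\[
\int_0^t\!\!\int_0^1R^2\,d\theta\,dt'\le C(\|u\|^2+\beta^{-4}\|\dot u\|^2)+\cB .
\]
The same integral of $|\partial_\theta(\Gamma h)|^2$ is at most $CI+\cB$. The Cauchy--Schwarz inequality and $|u|\le C\beta^2$ now give $I\le C(\|\dot u\|^2+\beta^4\|u\|^2)+\cB$. For small $\beta$ this implies
\begin{equation}
\|u\|^2\le C\|\dot u\|^2+\cB,\qquad \int_{|\omega|\le1}\omega^2|\hat u|^2d\omega\le C\beta^2\|\dot u\|^2+\cB .
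\label{low}
\end{equation}

The high frequencies dissipate entropy. From Eq.~(\ref{q}),
\[
q(i\omega)\le-\frac{\omega^2}{\beta^2}\int_0^1\Gamma'(1-\cos\omega\theta)\,d\theta+C\Big(1+\frac{|\omega|}\beta\Big).
\]
Since $\Gamma'\ge0$, the integral is positive for $\omega\neq0$. It tends to $\Delta$ as $|\omega|\to\infty$, and is therefore at least $c$ for $|\omega|\ge1$. Moreover, $|j'(u)|\le C\beta^2$ and $|m[\Gamma\Psi_\theta]|\le C\sup_{[t',t'+1]}|u|$, so that $|N|\le C(\|u\|^2+\|\dot u\|^2)+\cB$. Inserting these bounds and Eq.~(\ref{low}) in Eq.~(\ref{one}), we obtain
\[
(c\beta^{-2}-C\beta^{-1})\|\dot u\|^2\le\cB .
\]
For small $\beta$, both $\|\dot u\|$ and $\|u\|$ stay bounded, which proves Theorem 1.

\section{Perturbative analysis}

We now fix a pulse rate $\alpha_*>0$ and take $(g,\alpha)$ close to $(0,\alpha_*)$. The force field need not be monotone. Let $s_k$ be the value of $q(2\pi ik)$ at $(0,\alpha_*)$,
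\[
s_k=\re\Big\{\overline{L(2\pi ik)}\int_0^1\Gamma'\,(1-\ee^{2\pi ik\theta})\,d\theta\Big\}.
\]
By Eq.~(\ref{link}), $gs_k/|L(2\pi ik)|^2$ is the first-order growth rate of the $k$th mode.
\medskip

\noindent{\bf Theorem 2.} {\it The following statements hold for all $(g,\alpha)$ close enough to $(0,\alpha_*)$.

(i) If $s_k<0$ for all $k\ge1$, the splay state is globally attracting.

(ii) Suppose instead that $s_n=0$ for one $n\ge1$, that all the other $s_k$ are negative, and that $\int_0^1\Gamma\ee^{2\pi in\theta}d\theta\ne0$ at $g=0$. Let $\mu=\sigma+i\omega_1$ be the root of $\chi$ near $2\pi in$. If $\sigma\le0$, the splay state is globally attracting. If $\sigma>0$, every solution of finite entropy satisfies}
\begin{equation}
\limsup_{t\to\infty}\frac1t\int_0^tu^2\,dt'\le C\,\frac\sigma g .
\label{amp}
\end{equation}

Subtracting Eq.~(\ref{two}) from Eq.~(\ref{one}) gives
\begin{equation}
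-\int S|\hat u|^2d\omega\le g(|N|+|N_K|)+\cB,\qquad S(\omega)=q(i\omega)-\re(X\bar K),
\label{S}
\end{equation}
and the task is to choose $K$ so that $S$ is negative. Since $q(i\omega)=-\Delta\omega^2/\beta^2+O(1+|\omega|)$, we have $q\le-c(1+\omega^2)$ outside a fixed interval. Let $\zeta_0\ge0$ be an even cutoff that equals $1$ on this interval. At $g=0$, $X=L(i\omega)(\ee^{i\omega}-1)/(i\omega)$ has simple zeros at $2\pi k$, $k\ne0$, and no other real zeros.

In case (i) we take $K=M\zeta_0X$ with a large constant $M$. Then $S=q-M\zeta_0|X|^2\le-c(1+\omega^2)$ at $(0,\alpha_*)$, and by continuity also nearby. The bound $|m[\psi]|\le2\sup|\psi|$ gives $|N|+|N_K|\le C(\|u\|^2+\|\dot u\|^2)+\cB$. For small $g$, Eq.~(\ref{S}) then shows that $\|u\|$ is bounded.

In case (ii) the marginal mode is damped only nonlinearly, and more care is needed. Put $\Omega=2\pi n$, so that $\mu=i\Omega+O(g)$, and enlarge the above interval to contain $\Omega+2$. Let $\zeta$ be a cutoff supported in $|\omega-\Omega|<2$ and equal to $1$ for $|\omega-\Omega|\le1$. For $\omega\ge0$ we take
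\[
K=M\zeta_0X+b\,\zeta\,\frac{X'(\omega_1)}{|X'(\omega_1)|^2},
\]
with the real number $b$ fixed by the condition $S'(\omega_1)=0$.

At $(0,\alpha_*)$, $b$ does not depend on $M$. Moreover $S(\Omega)=0$, and $S(2\pi k)=s_k<0$ at the other positive zeros of $X$. We can therefore fix $M$ so large that $S<0$ except at $\pm\Omega$, where $S''<0$. At nearby parameters, $X(\omega_1)=O(\sigma)$ and $q(i\omega_1)=q(\mu)+O(\sigma)$. Equation (\ref{link}) then gives
\[
S(\omega_1)=\frac\sigma g\,\big[|L(i\Omega)|^2+O(g)\big],
\]
which has the sign of $\sigma$. With $\sigma_+=\max(\sigma,0)$, we conclude that
\begin{equation}
S(\omega)\le C\frac{\sigma_+}g-c\,w(\omega),\qquad w(\omega)=\frac{(\omega^2-\omega_1^2)^2}{1+\omega^2}.
\label{Sw}
\end{equation}

The weight $w$ measures how far $u$ is from a pure harmonic. To exploit this, define
\[
A=2\zeta(-i\partial_t)u,\qquad v=u-\re A,\qquad y=(\dot A-i\omega_1A,\;v,\;\dot v),\qquad
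Y(t)^2=|y(t)|^2+\int\frac{|y(t+x)|^2}{(1+x^2)^2}\,dx .
\]
All these signals are bounded by $C$. The multipliers that define $y$ are $O(\sqrt w)$, so that
\begin{equation}
\|Y\|^2\le C\int w|\hat u|^2d\omega+\cB .
\label{Y}
\end{equation}
Integrating $\dot A-i\omega_1A$ and $\dot v$ from $t$ to $t+x$, we find
\begin{equation}
\begin{split}
u(t+x)&=\re[A(t)\ee^{i\omega_1x}]+O\big((1+|x|)^3Y(t)\big),\\
\dot u(t+x)&=\re[i\omega_1A(t)\ee^{i\omega_1x}]+O\big((1+|x|)^3Y(t)+|y(t+x)|\big).
\end{split}
\label{harm}
\end{equation}

Call a bounded signal \emph{nearly harmonic} if it has the form $c_+A+c_-\bar A+O(Y+g|A|^2)$, with bounded, time-independent coefficients $c_\pm$. For functions of $\theta$, this is meant in $L^2(0,1)$. By Eq.~(\ref{harm}), the signals $u$, $\dot u$, $\partial_\theta(\Gamma\Psi_\theta)$ and $\partial_\theta[\Gamma h(t-\theta)]$ are nearly harmonic.

The same is true of $R$. In Eq.~(\ref{R}), both $t-s-\theta$ and $\vartheta(t')-(\theta+t'-t)$ are $O(g|A|+gY)$. Furthermore $\int_0^1|y(s)|^2d\theta\le CY^2$, since $\partial\theta/\partial s$ is bounded. Substituting Eq.~(\ref{harm}) therefore gives
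\[
R=\re\Big\{A\int_0^\theta[L(i\omega_1)-g\Gamma(\theta-x)]\,\ee^{-i\omega_1x}dx\Big\}+O(Y+g|A|^2).
\]
In particular, for a fixed smooth $\psi$ the signal $m[\psi]$ is nearly harmonic, with
\begin{equation}
c_\pm=\tfrac12L(\pm i\Omega)\int_0^1\psi\,\ee^{\mp i\Omega\theta}d\theta+O(g).
\label{cpm}
\end{equation}

Products of nearly harmonic signals are easy to integrate. Set
\[
{\cal E}=\|Y\|^2+\|Y\|\,\|A^2\|+g\|A^2\|^2 .
\]
A product of three or four such signals differs from the corresponding polynomial in $A,\bar A$ by $O(Y^2+|A|^2Y+g|A|^4)$. For $k+l\in\{3,4\}$ we also have
\[
\frac{d}{dt}(A^k\bar A^l)=i(k-l)\omega_1A^k\bar A^l+O(|A|^2Y).
\]
Hence the time integral of a triple product is $O({\cal E})+\cB$. That of a quadruple product is $c_4\|A^2\|^2+O({\cal E})+\cB$, where $c_4$ is the coefficient of $|A|^4$. The integrands of $N$ and $N_K$ consist of triple products and of terms $O(u^4+u^2\dot u^2)$. Therefore
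\begin{equation}
|N|+|N_K|\le C(\|Y\|^2+\|A^2\|^2)+\cB .
\label{NN}
\end{equation}

It remains to show that the marginal mode cannot be large without exciting its damped second harmonic. Let $z_k=m[\ee^{ik\Omega\theta}]$. By Eq.~(\ref{test}),
\[
\frac{d}{dt}(\bar z_1^2z_2)=2i\Omega g\,u\Big\{\bar z_1^2\int_0^1r\Gamma\ee^{2i\Omega\theta}d\theta-\bar z_1z_2\int_0^1r\Gamma\ee^{-i\Omega\theta}d\theta\Big\}.
\]
The left-hand side integrates to a bounded quantity. Writing $r=1+(r-1)$ splits $u\{\cdots\}$ into triple and quadruple products. By Eq.~(\ref{cpm}), the coefficients of $z_2$ are $O(g)$, while $z_1$ has $c_+=L(i\Omega)/2+O(g)$ and $c_-=O(g)$. The quadruple products thus have
\[
c_4=\tfrac1{16}|L(i\Omega)|^2\,\overline{L(i\Omega)}\int_0^1\Gamma\ee^{i\Omega\theta}d\theta+O(g),
\]
which is bounded away from zero by hypothesis. It follows that $\|A^2\|^2\le C{\cal E}+\cB$ and hence, for small $g$,
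\begin{equation}
\|A^2\|^2\le C\|Y\|^2+\cB .
\label{A4}
\end{equation}

Equations (\ref{S}), (\ref{Sw}), (\ref{Y}), (\ref{NN}) and (\ref{A4}) combine into
\[
\|Y\|^2\le C\frac{\sigma_+}g\|u\|^2+Cg\|Y\|^2+\cB .
\]
For small $g$ the term $Cg\|Y\|^2$ can be absorbed on the left. Since $u^4\le C(|A|^4+Y^2)$, we finally obtain
\begin{equation}
\int_0^tu^4\,dt'\le C\,\frac{\sigma_+}g\int_0^tu^2\,dt'+\cB .
\end{equation}
If $\sigma\le0$, then $u^4$ is integrable. If $\sigma>0$, the Cauchy--Schwarz inequality gives Eq.~(\ref{amp}). This proves Theorem 2.

\section{Beyond the linear threshold}

An unstable eigenvalue does not by itself prevent global attraction, since trajectories might leave the splay state and later return. The next result shows that generically they do not converge to it. No smallness of $g$ is required. We take the initial conditions in the Baire space of triples $(r,E,\dot E)$, where $r$ is a probability density in $L^2$, $E>0$ and $\dot E+\alpha E>0$. All of them have finite entropy.
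\medskip

\noindent{\bf Theorem 3.} {\it If $\chi$ has a root $\mu$ with $\re\mu>0$, there is $\eta>0$ such that $\limsup_{t\to\infty}|u|\ge\eta$ for a residual set of initial conditions.}
\medskip

The proof adapts the usual stable-manifold argument to the spike times. In this section the parameters are fixed, constants may depend on them, and $p(t)=\beta^2t\ee^{-\beta t}$ is the rescaled pulse.

Consider a solution with $|u|\le\eta$ for $t\ge n$. Construct a second one by injecting into $u$ an extra pulse $\delta\,p(t-t_0)$, with $0<\delta\le\eta$. We claim that, if $\eta$ is small and $t_0$ is large, the second solution cannot also satisfy $|u|\le\eta$ for all $t\ge t_0$.

Suppose that it does, and move the time origin to $t_0$. Let $t(x)$ be the time at which the flux accumulated since the origin equals $x$. For almost every $x$, the rotator that fires at $t(x)$ fires next at $t(x+1)$. Equation (\ref{flux}) remains valid with the extra pulse. In both solutions, except in the remote past, it gives
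\begin{equation}
|t(x)-t(x')-(x-x')|\le C\sqrt\eta\,(1+|x-x'|).
\label{tx}
\end{equation}
The difference $d(x)$ between the second and the first function $t(x)$ vanishes for $x<0$ and grows at most linearly.

Let $h_x(s)$, $0\le s\le2$, be the difference between the two inputs $u(t(x)+s)$. Differentiating the travel time from $\theta=0$ to $\theta=1$ with respect to the input, we find
\[
d(x+1)-d(x)=-g\int_0^2\Gamma_x(s)h_x(s)\,ds .
\]
The kernel $\Gamma_x$ is bounded and differs by $O(\eta)$ in $L^1$ from $\Gamma$, extended by zero.

To compute $h_x$, we write $1+u(t(x)+s)$ as $\int p(s+t(x)-t(x'))\,dx'$ plus the extra pulse. The contribution of the remote past is the same function of time in both solutions, and its slope is arbitrarily small if $t_0$ is large. The remaining integrands differ by $[d(x)-d(x')]$ times an average of $p'$. By Eq.~(\ref{tx}), this average is taken over points within $C\sqrt\eta\,(1+|x-x'|)$ of $s+x-x'$. Now $p'$ is piecewise continuous, decays exponentially and has zero integral. Therefore, for $x\ge-4$,
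\[
\int_0^2\big|h_x(s)-\delta\,p(x+s)+(p'*d)(x+s)\big|\,ds\le o(1)\big(|d(x)|+\delta\ee^{-\beta|x|/2}\big)+(\varpi*|d|)(x).
\]
Here $o(1)$ refers to $\eta\to0$, and $\varpi\ge0$ is supported in $[-3,\infty)$ with $\int\varpi=o(1)$. The quantity $\sup_s|h_x|$ obeys a bound of the same form, with $O(1)$ in place of $o(1)$. Altogether,
\[
d(x+1)-d(x)-g\int_0^1\Gamma(s)\,(p'*d)(x+s)\,ds=-g\delta\int_0^1\Gamma(s)\,p(x+s)\,ds+\varrho(x).
\]
The error $\varrho$ vanishes for $x<-4$. In the norm $\|v\|_\gamma=\|\ee^{-\gamma x}v\|_{L^2}$, with $\gamma>0$ fixed, it satisfies $\|\varrho\|_\gamma\le o(1)(\|d\|_\gamma+\delta)$.

The Laplace transform of this equation is
\[
\frac{\chi(z)}{L(z)}\,\tilde d(z)=-\frac{g\delta}{L(z)}\int_0^1\Gamma\ee^{zs}ds+\tilde\varrho(z),\qquad \re z>0 .
\]
Choose $\gamma\in(0,\re\mu)$ such that $\chi$ has no root on the line $\re z=\gamma$. On that line $\chi/L=\ee^z-1+O(|z|^{-2})$ is bounded away from zero. Plancherel's formula gives $\|d\|_\gamma\le C\delta$, and hence $\|\varrho\|_\gamma=o(1)\delta$. At $z=\mu$, however, the left-hand side vanishes, so that
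\[
\delta\,\frac{|\ee^\mu-1|}{|\mu|}=|\tilde\varrho(\mu)|\le C\|\varrho\|_\gamma=o(1)\,\delta .
\]
This is impossible for small $\eta$, and the claim is proved.

Let ${\cal C}_n$ be the set of initial conditions for which $|u|\le\eta$ at all $t\ge n$. It is closed, by continuous dependence. Given a point of ${\cal C}_n$, inject the extra pulse at a large time $t_0$, and integrate the resulting state backwards to the initial time. The Picard argument also works backwards, and the velocity stays positive when $\delta$ is small.

As $\delta\to0$, the new initial values of $E$ and $\dot E$ tend to the old ones. The new initial density is the image of the old one under a circle map that tends to the identity. The Jacobian of this map is bounded above and below and tends to $1$ almost everywhere, so the densities converge in $L^2$. By the claim, the new initial condition is not in ${\cal C}_n$. Each ${\cal C}_n$ is thus nowhere dense, which proves Theorem 3.

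\section{An example: LIF neurons}

For LIF neurons, $F=a+\lambda(1-\phi)$ with $a,\lambda>0$. The uncoupled rate is $\nu_0=\lambda/\ln(1+\lambda/a)$.
\medskip

\noindent{\bf Theorem 4.} {\it For every $a,\lambda>0$ there is $g_0>0$ with the following property. For $0<g<g_0$, the first pair of eigenvalues crosses the imaginary axis at a unique value
\[
\alpha_c(g)=\sqrt{\lambda^2+4\pi^2\nu_0^2}-\lambda+O(g),
\]
and the splay state is globally attracting if and only if $\alpha\le\alpha_c(g)$. For $\alpha>\alpha_c$, generic solutions do not converge to it. For $\alpha$ slightly above $\alpha_c$, every solution of finite entropy satisfies $\limsup_{t\to\infty}t^{-1}\int_0^t(E-\nu)^2dt'\le C(\alpha-\alpha_c)$.}
\medskip

The expression for $\alpha_c(0)$ is that of \cite{AV93}; the new content is its global meaning. To prove the theorem, notice that $\Gamma\propto\ee^{\tilde\lambda\theta}$ with $\tilde\lambda=\lambda/\nu$. Therefore
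\[
s_k=\frac{\Delta\,\omega^2(\beta^2+2\tilde\lambda\beta-\omega^2)}{\beta^2(\tilde\lambda^2+\omega^2)}\bigg|_{\omega=2\pi k},\qquad \int_0^1\Gamma\ee^{2\pi i\theta}d\theta=\frac{\Delta}{\tilde\lambda+2\pi i}\ne0 .
\]
Theorem 2(i) applies at every $\alpha_*<\alpha_c(0)$, and Theorem 2(ii) applies at $\alpha_*=\alpha_c(0)$ with $n=1$. Theorem 1 covers small $\alpha$, so that compactness provides a single $g_0$.

The ratio $\sigma/g$ is smooth in $g$ and $1/\alpha$, up to $g=0$ and $1/\alpha=0$. At $g=0$ it equals $s_1/|L(2\pi i)|^2$, which has a simple zero at $\alpha_c(0)$ and is positive for all larger $\alpha$, including $\alpha=\infty$. For small $g$ it therefore has a single simple zero $\alpha_c(g)$ and is positive beyond it. Theorem 3 and Eq.~(\ref{amp}) complete the proof.

One may ask whether the weak-coupling assumption is needed. In the limit $\lambda\to0$ at fixed $g$, Ref.~\cite{MP} formally reduces the search for pS to that for solutions of period $P=(1-g)/a$ of
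\[
\dot\tau=-P+\frac{1-g\tau\dot E}{a+gE},\qquad \ddot E+2\alpha\dot E+\alpha^2E=\frac{\alpha^2C_0}{\tau},
\]
where the constant $C_0$ is free and time is in the original units. The normalization of the flux is automatic for $P$-periodic solutions. Put $\tau(a+gE)=C_0(1+z)$, so that $C_0\dot z=1-P(a+gE)$, and rescale the period to $2\pi$. The system becomes
\[
(1+\epsilon\partial_t)^2\dot z=g\,\frac{\xi z+\dot z}{1+z},\qquad \epsilon=\frac{2\pi}{P\alpha},\quad \xi=\frac{P}{2\pi C_0}.
\]
Its linear part has the symbol $D(k)=ik(1+ik\epsilon)^2-g\xi-igk$. One has $D(1)=0$ for $\epsilon^2=1-g$ and $g\xi=-2\epsilon$, that is, at
\[
\alpha=\frac{2\pi a}{(1-g)^{3/2}} .
\]
For $a=0.3$ and $g=0.4$ this equals $4.056$, in agreement with the numerical value $4.055(8)$ of \cite{MP}.

At this point $D(k)=\epsilon(1-k^2)(2+ik\epsilon)$ vanishes only for $k=\pm1$, and the two parameters $(\epsilon,\xi)$ unfold $D(1)$ nondegenerately. The Lyapunov--Schmidt reduction therefore yields a branch of periodic solutions. The nonlinear terms are $(2\epsilon-\frac g2\partial_t)z^2-(2\epsilon-\frac g3\partial_t)z^3+\dots$, whence
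\[
z=2|Z|^2+\Big[Z\ee^{it}+\frac{i-\epsilon}{6\epsilon}Z^2\ee^{2it}+{\rm c.c.}\Big]+O(|Z|^3).
\]
The solvability condition is
\[
D(1)=\Big[\Big(2\epsilon-\frac{ig}2\Big)\Big(\frac{11}3+\frac i{3\epsilon}\Big)-6\epsilon+ig\Big]|Z|^2+O(|Z|^4),
\]
and its imaginary part reads
\begin{equation}
1-g-\Big(\frac{2\pi}{P\alpha}\Big)^2=\frac{4-5g}6\,|Z|^2+O(|Z|^4).
\end{equation}
The branch is supercritical for $g<4/5$, as observed in \cite{MP} at $g=0.4$. For $g>4/5$ it is subcritical, and periodic solutions exist below the linear threshold. This statement concerns the reduced equations only. It suggests, but does not prove, that Theorem 4 fails at strong coupling.

\section{Conclusions and perspectives}

For weakly coupled LIF neurons, the Hopf point separates a region where every distribution of finite entropy relaxes to the splay state from one where generic distributions do not. The transition shows no hysteresis, since the mean square amplitude of every such solution vanishes as the threshold is approached from above. Theorems 2 and 3 extend this picture to any force field with $F(0)>F(1)$ that loses stability through a single nondegenerate mode. Theorem 1 establishes, at every coupling $0<g<1$, the convergence for wide pulses that was reported in \cite{MP}.

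Several questions remain open. We have not shown that the persistent oscillations approach a periodic pS state, and we have not estimated $g_0$, $\alpha_0$ or the rate of convergence. The dissipation of entropy at high frequency is proportional to the jump $\Delta$, so that continuous force fields require a different argument. Finally, it would be interesting to find a discrete version of the balance (\ref{H}) for finite networks.

\end{document}
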